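# The number of subgraph densities needed to force a stochastic block model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lovász and Sós proved that a graphon with $q$ steps, that is, a stochastic block model with $q$ communities, is determined among all graphons by the densities of finitely many graphs. We ask how many graphs are needed. For $q=1$ the answer is two. For general $q$, the known constructions involve exponentially many graphs. We prove that $\binom{q+1}2+6q+3$ connected graphs always suffice, and that almost every $q$-step graphon requires at least $\binom{q+1}2+q$. The worst-case answer is therefore $q^2/2+O(q)$. We also construct a single family of $O(q^2)$ connected graphs of polynomial size that forces all $q$-step graphons at once. No assumption is made on the degrees, the rank or the symmetries of the model. The starting point is spectral: $q+1$ densities reveal the rank of a moment operator, and this rank controls the number of hidden states.

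## 1. Introduction

### 1.1. Context and motivation

In a stochastic block model, each vertex receives one of $q$ hidden labels, and edges appear independently with probabilities that depend on the labels. The model has
$$p_q=\binom{q+1}2+q-1$$
parameters. Its natural moments are the densities of small graphs.

A family of graphs *forces* a model if no other graphon has the same densities on this family. The competitor need not be a block model, so a forcing family has to identify the number of communities as well as the parameters. Chung, Graham and Wilson (1989) showed that the edge and the 4-cycle force every model with one community. Lovász and Sós (2008) extended this to every $q$, with a family whose cardinality and whose members' sizes are both bounded in terms of $q$.

Later work has concentrated on the size of the graphs. This paper deals with their number. Counting parameters shows that about $q^2/2$ graphs are necessary. To our knowledge, no polynomial upper bound valid for all block models was available.

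The obstacle is that the labels may be invisible. All communities can have the same degree, the connectivity matrix can be singular, and the model can have many automorphisms. The existing proofs handle this by expanding long products of linear combinations of graphs, which creates exponentially many terms.

### 1.2. Related works

Lovász and Sós (2008) used all graphs with at most $(10q)^q+q$ vertices. Lovász (2012, Theorem 5.33) lowered this to $4(2q+3)^8$, and Grzesik, Král' and Pikhurko (2024) to $4q^2-q$. The last family has $2^{\Theta(q^4)}$ members. Its proof needs only the constituents of certain linear combinations of graphs, but these are products of $\Theta(q^2)$ sums. The same is true of the construction that forces a graphon to have at most $q$ steps (Lovász, 2012, Proposition 14.44).

The situation is simpler when the communities have distinct degrees. This case was studied by Spencer (2010) and by Grzesik, Král' and Pikhurko (2024), and quadratically many graphs then suffice; see the comment after Theorem 4. Statistical identifiability results, such as those of Bickel, Chen and Levina (2011) and Celisse, Daudin and Pierre (2012), also rest on nondegeneracy conditions. For arbitrary graphons, Sós asked whether there are forcing families much smaller than the family of all connected graphs; see Cooley, Kang and Pikhurko (2021).

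Our method comes from hidden Markov models. Lehéricy (2016) identifies the number of hidden states, without any prior bound, as the rank of the moment matrix of two consecutive observations. This builds on spectral methods such as that of Hsu, Kakade and Zhang (2012). The use of tensor powers to make mixture components linearly independent appears in Vandermeulen and Scott (2019).

We also borrow three other ideas:

- Edges can be simulated by longer paths, as in Lovász and Szegedy (2009).
- Few generic tests separate the points of a variety, as in Heintz and Schnorr (1980) and Dym and Gortler (2022).
- Random samples can be analysed by double sampling, as in Haussler and Welzl (1987).

### 1.3. Contribution

We determine the number of graphs needed in the worst case up to an additive error of $5q+3$ (Theorems 3 and 4). We also show that one family of $O(q^2)$ graphs works for all models simultaneously (Theorem 1).

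The proof first bounds the order and then identifies the parameters. For the first part, we replace Lehéricy's two consecutive observations by two blocks of $q$ vertices attached to the same hidden vertex. The entries of the resulting moment operator cannot be observed, since the vertices are unlabelled. However, the trace of each of its powers is the density of a single graph. Hence $q+1$ graphs reveal its rank, and $2q$ more confine every competitor to a family with $O(q^2)$ parameters.

For the second part, we use subdivided multigraphs with variable edge multiplicities. Their densities are exponential sums in the multiplicities. Extending these sums to real exponents shows that they determine the model, and that a random choice of multiplicities almost always detects a given difference.

We do not determine the exact minimum. The graphs of Theorem 1 are larger than those of Grzesik, Král' and Pikhurko, whose theorem we use. The families of Theorem 3 come with no bound on the size of their members.

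### 1.4. Outline of the paper

Section 2 contains the notation and the results that we quote. Section 3 states the main theorems. Section 4 develops the spectral argument. Section 5 opens with our main technical result, Lemma 8, and then gives the remaining proofs.

## 2. Definitions and assumptions

We use the following notation.

- $[k]=\{1,\dots,k\}$. Graphs are finite and simple, and $|F|$ is the number of vertices of $F$.
- A *graphon* is a symmetric measurable function $U:[0,1]^2\to[0,1]$. Its *rows* are $U_x=U(x,\cdot)$, and its *degree function* is $d_U(x)=\int U_x$.
- $\mathbb T_U$ is the integral operator of $U$ on $L^2[0,1]$. The kernel of $\mathbb T_U^j$ is $U^{\circ j}$, the density of a path of length $j$ with fixed endpoints.
- The *density* of $F$ in $U$ is $t(F,U)=\int\prod_{uw\in E(F)}U(x_u,x_w)\,dx$.
- For a rooted graph $H$, $t_x(H,U)$ is the same integral with the root fixed at $x$, and $\deg H$ is the degree of the root.
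- We write $U\simeq W$ if $t(F,U)=t(F,W)$ for all $F$. Such graphons generate the same random graphs.

### 2.1. Block models

A graphon has *at most $q$ steps* if there is a partition of $[0,1]$ into at most $q$ sets, the *steps*, such that it is almost everywhere constant on each product of two steps. It is then described by the measures $\alpha_b$ of the steps and a symmetric matrix of values.

After discarding null steps and merging steps with equal rows, the description is *reduced*. The number of remaining steps is the *order*. Unless we are using a parametrization, steps are those of the reduced description.

A family $\mathcal F$ *forces* $W$ if every graphon $U$ with $t(F,U)=t(F,W)$ for all $F\in\mathcal F$ satisfies $U\simeq W$.

Two kinds of graphs play a special role.

- The *star* $S_j$ has $j$ leaves, so that $t(S_j,U)=\int d_U^{\,j}$.
- The *necklace* $Z_j$ has main vertices indexed by $\mathbb Z/j\mathbb Z$. For each $i$, it has $q$ paths of length 4 from $i$ to $i+1$, all with new inner vertices. Thus $Z_1$ consists of $q$ four-cycles sharing a vertex.

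We set $\mathcal S_q=\{Z_1,\dots,Z_{q+1},S_1,\dots,S_{2q}\}$. This family has at most $3q+1$ members.

### 2.2. Assumptions and known results

We refer to two assumptions.

**[Hstep]** $W$ is a graphon with at most $q$ steps.

**[Hspec]** $U$ is a graphon with $t(F,U)=t(F,W)$ for all $F\in\mathcal S_q$.

We use three published results.

**[F1]** A graphon with at most $q$ steps is forced by the graphs with at most $4q^2$ vertices (Grzesik, Král' and Pikhurko, 2024, Theorem 1; Chung, Graham and Wilson, 1989, for one step). Since densities multiply over components, the connected graphs with at least one edge are enough.

**[F2]** Two step graphons satisfy $U\simeq W$ if and only if their reduced descriptions agree up to a permutation of the steps (Lovász, 2006; Lovász, 2012, Chapter 13).

**[F3]** Let $f_1,\dots,f_n$ be real polynomials of degree at most $\Delta$ in $s$ variables. As $\theta$ ranges over $\mathbb R^s$, the *zero pattern* $\{i:f_i(\theta)=0\}$ takes at most $\binom{n\Delta+s}{s}\le(n\Delta+1)^s$ values (Rónyai, Babai and Ganapathy, 2001).

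## 3. Forcing families

### 3.1. Test graphs

Let $v=16q^2$ and $\ell=2q^2+1$. We call $K_v$ and $K_{v,v}$ the two *templates*. For a template $\Gamma$, put $I(\Gamma)=E(\Gamma)\cup V(\Gamma)$.

Given positive integers $a=(a_e)_{e\in I(\Gamma)}$, the *test graph* $\Gamma_a$ is obtained as follows:

- each edge $uw$ is replaced by $a_{uw}$ internally disjoint paths of length $\ell$;
- at each vertex $u$, we attach $a_u$ pendant paths of length $\ell$.

This graph is simple and connected. If all $a_e\le L$, it has at most $2v^2\ell L\le1536\,q^6L$ edges, and no more vertices than edges.

### 3.2. One family for all block models

**Theorem 1.** *There is an absolute constant $c$ with the following property. Let $q\ge1$ and $L=cq^{24}$. For each template $\Gamma$, draw $6q^2+9q$ independent uniform vectors $a\in[L]^{I(\Gamma)}$. Let $\mathcal F_q$ consist of the corresponding test graphs together with $\mathcal S_q$. With probability at least $0.99$, the family $\mathcal F_q$ forces every graphon with at most $q$ steps.*

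*In particular, some family of at most $12q^2+21q+1$ connected graphs, each with $O(q^{30})$ vertices, forces all these graphons.*

*Proof.* See Section 5.3.

We have not tried to optimize the exponent 30. For the next statement, fix such a family $\mathcal F_q$ for each $q$.

**Corollary 2.** *Let $W$ be a step graphon of order $q^*$.*

*(a) If a sequence of graphs satisfies $t(F,G_n)\to t(F,W)$ for all $F\in\mathcal F_{q^*}$, then it does so for every graph $F$.*

*(b) Let $G_n$ be drawn from the block model $W$ on $n$ vertices. Let $\hat q_n$ be the least $q$ for which some graphon $W'$ with at most $q$ steps satisfies*
$$\max_{F\in\mathcal F_q}|t(F,G_n)-t(F,W')|\le n^{-1/3}.$$
*Then almost surely $\hat q_n=q^*$ for all large $n$.*

*Proof.* (a) Every subsequence has a further subsequence converging to a graphon (Lovász, 2012, Chapter 11). By Theorem 1, this limit has the same densities as $W$.

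(b) For fixed $F$, the bounded differences inequality and the Borel–Cantelli lemma give $|t(F,G_n)-t(F,W)|\le n^{-1/3}$ for all large $n$, almost surely. Hence $\hat q_n\le q^*$ eventually.

Let $q<q^*$. The vectors $(t(F,W'))_{F\in\mathcal F_q}$, where $W'$ has at most $q$ steps, form a compact set. By Theorem 1 and [F2], the vector of $W$ is not in this set, so it lies at positive distance from it. Hence $\hat q_n\ne q$ eventually. ∎

### 3.3. The optimal number of graphs

When the family may depend on the model, we obtain the sharp leading constant.

**Theorem 3.** *Assume* **[Hstep]**. *Then $W$ is forced by a family of at most $\binom{q+1}2+6q+3$ connected graphs.*

*Proof.* See Section 5.4.

**Theorem 4.** *For Lebesgue almost every choice of the $p_q$ parameters, the corresponding $q$-step graphon is not forced by any family of fewer than $\binom{q+1}2+q$ graphs.*

*Proof.* See Section 5.5.

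**Comment.** For $q=1$, Theorem 4 gives the classical value two. For models with distinct degrees it is sharp up to one graph, by a moment argument of the kind used by Spencer (2010).

Indeed, the stars $S_1,\dots,S_{2q}$ fix the law of $d_U$. The numbers $\langle d_U^{\,i},\mathbb T_Ud_U^{\,j}\rangle$ with $0\le i\le j<q$ are densities of stars or of $\binom q2$ double stars, and they fix the averages of $U$ over the degree classes. The 4-cycle then forces $U$ to equal these averages. The content of Theorems 1 and 3 is that degenerate and symmetric models cost essentially no more.

## 4. Spectral identification of the order

For a graphon $U$, set
$$\kappa_x=\mathbb T_UU_x,\qquad \Lambda(x,y)=\langle\kappa_x,\kappa_y\rangle=U^{\circ4}(x,y).$$
If $f\in\ker\mathbb T_U$, then $\langle U_x,f\rangle=0$ for almost every $x$. By separability, almost every row is orthogonal to $\ker\mathbb T_U$. Since $\mathbb T_U$ is injective on $(\ker\mathbb T_U)^\perp$, outside a null set we have, for every real $\rho$,
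$$\kappa_x=\rho\kappa_y\iff U_x=\rho U_y.\tag{1}$$

When $d_U(x)>0$, we call $U_x/d_U(x)\in L^2$ the *direction* of $x$. Consider the image of Lebesgue measure on $\{d_U>0\}$ under the direction map. Let $r(U)\in\{0,1,\dots,\infty\}$ be the number of points in its support. Under [Hstep], $r(W)\le q$.

The moment operator mentioned in the introduction is $\int\kappa_x^{\otimes q}\otimes\kappa_x^{\otimes q}\,dx$. The trace of its $j$-th power is $t(Z_j,U)$. The next lemma expresses, through determinants, that its rank counts the directions.

**Lemma 5.** *For $1\le k\le q+1$, let*
$$e_k(U)=\int\det\big[\Lambda(x_i,x_j)^q\big]_{i,j\in[k]}\,dx_1\cdots dx_k .$$
*Then $e_k(U)$ is a fixed polynomial in $t(Z_1,U),\dots,t(Z_k,U)$. Moreover, $e_k(U)>0$ if and only if $r(U)\ge k$.*

*Proof.* Expand the determinant. A permutation with cycle lengths $j_1,j_2,\dots$ contributes its sign times $\prod_i t(Z_{j_i},U)$. This proves the first claim.

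The integrand is the Gram determinant of $\kappa_{x_1}^{\otimes q},\dots,\kappa_{x_k}^{\otimes q}$. It vanishes if one of the $\kappa_{x_i}$ is zero or if two of them are proportional.

Otherwise, fix $i$. For each $j\ne i$, choose $w_j$ orthogonal to $\kappa_{x_j}$ but not to $\kappa_{x_i}$. Take the tensor product of these $k-1$ vectors and $q-k+1$ copies of $\kappa_{x_i}$. It is orthogonal to $\kappa_{x_j}^{\otimes q}$ for every $j\ne i$, but not to $\kappa_{x_i}^{\otimes q}$. Hence the tensor powers are linearly independent, and the Gram determinant is positive.

By (1), $e_k(U)>0$ exactly when $k$ random points have positive degrees and pairwise distinct directions with positive probability. This means that $r(U)\ge k$. ∎

**Theorem 6.** *Assume* **[Hstep]** *and* **[Hspec]**. *Let $\delta_1,\dots,\delta_q$ be a list containing all degrees of $W$. Then $r(U)=r(W)$, and almost everywhere $d_U$ is one of the degrees of $W$.*

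*Moreover, there are a symmetric $q\times q$ matrix $\beta$ and a partition of $[0,1]$ into possibly null sets $A_{ik}$, with $i,k\in[q]$, such that*
$$U=\delta_k\delta_l\,\beta_{ij}\quad\text{almost everywhere on }A_{ik}\times A_{jl}.\tag{2}$$
*In particular, $U$ has at most $q^2$ steps.*

*Proof.* By Lemma 5, $e_k(U)=e_k(W)$ for all $k\le q+1$. Since $r(W)\le q$, this gives $r(U)=r(W)=:r$.

Let $P(z)=\prod_\delta(z-\delta)^2$, where $\delta$ ranges over the distinct degrees of $W$. This polynomial has degree at most $2q$. The stars therefore give $\int P(d_U)=\int P(d_W)=0$, so $d_U$ almost everywhere equals a degree of $W$.

Let $u_1,\dots,u_r$ be the directions of $U$, and let $A_i$ be the set of points with direction $u_i$. For almost every $(x,y)\in A_i\times A_j$, symmetry gives
$$d_U(x)\,u_i(y)=U(x,y)=d_U(y)\,u_j(x).$$
Thus $u_i(y)/d_U(y)=u_j(x)/d_U(x)$. The left side depends only on $y$ and the right side only on $x$, so both equal a constant $\beta_{ij}=\beta_{ji}$. Hence $U(x,y)=d_U(x)d_U(y)\beta_{ij}$ on $A_i\times A_j$.

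Add the points of degree zero to $A_1$, set the remaining entries of $\beta$ to zero, and split each $A_i$ according to the value of $d_U$. This gives (2). ∎

Theorem 6 is enough for Theorem 1. To obtain the sharp constant, we must also limit the number of steps that share a direction. In $W$ this number is at most $q-r(W)+1$, and $2q$ further graphs transfer this bound to $U$.

**Proposition 7.** *Assume* **[Hstep]**. *There is a family of $2q$ connected graphs with the following property. If $U$ satisfies* **[Hspec]** *and agrees with $W$ on this family, then each direction of $U$ contains at most $q-r(W)+1$ steps.*

*Proof.* See Section 5.2.

## 5. Proofs

### 5.1. Main technical result

We say that a template $\Gamma$ *separates* $U$ from $W$ if $t(\Gamma_a,U)\ne t(\Gamma_a,W)$ for at least one vector $a$ of positive integers.

**Lemma 8.** *Assume* **[Hstep]**, *and let $U$ be a graphon with at most $q^2$ steps.*

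*(i) If $\Gamma$ separates $U$ from $W$ and $a$ is uniform in $[L]^{I(\Gamma)}$, then*
$$\mathbb P\big(t(\Gamma_a,U)=t(\Gamma_a,W)\big)\le 2048\,q^8/L .$$

*(ii) If $U\not\simeq W$, then at least one of the two templates separates $U$ from $W$.*

*(iii) For fixed $W$, there are only finitely many $U$, up to $\simeq$, that $K_{v,v}$ does not separate from $W$.*

*Proof.* Put $M_U=U^{\circ\ell}$ and $D_U(x)=\int M_U(x,y)\,dy$. Both are constant on the steps of $U$, and $M_U$ is a graphon.

**Step 1: the support of $M_U$.** Join two steps, possibly equal, when $U$ is positive between them. Then $M_U(b,c)>0$ if and only if this graph has a walk of length $\ell$ from $b$ to $c$.

A shortest odd walk from $b$ to $c$ visits each step at most once with each parity, so its length is less than $2q^2$. It can be lengthened to $\ell$ by going back and forth along an edge. Therefore
$$M_U(b,c)>0\iff\text{there is a walk of odd length from }b\text{ to }c.\tag{3}$$

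**Step 2: real exponents.** Call a map $x$ from $V(\Gamma)$ to the steps of $U$ *admissible* if $M_U(x_u,x_w)>0$ for all $uw\in E(\Gamma)$. In that case $D_U(x_u)>0$ for all $u$. For $a\in\mathbb R^{I(\Gamma)}$, we may thus define
$$\Phi_U(a)=\sum_{x\text{ admissible}}\ \prod_{u\in V(\Gamma)}\alpha_{x_u}D_U(x_u)^{a_u}\prod_{uw\in E(\Gamma)}M_U(x_u,x_w)^{a_{uw}} .$$
When $a$ has positive integer entries, $\Phi_U(a)=t(\Gamma_a,U)$.

The difference $\Phi=\Phi_U-\Phi_W$ is a linear combination of functions $a\mapsto\prod_e y_e^{a_e}$. All bases $y_e$ lie in the set $Y$ of positive values of $M_U$, $M_W$, $D_U$ and $D_W$, and $|Y|\le4q^4$.

We claim that if such a combination in $n$ variables is not identically zero, then it vanishes at a uniform point of $[L]^n$ with probability at most $n|Y|/L$. We argue by induction on $n$, as in the Schwartz–Zippel lemma. Write
$$\Phi(a)=\sum_{y\in Y}y^{a_1}\Phi_y(a_2,\dots,a_n).$$
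Some $\Phi_y$ is not identically zero, so it vanishes with probability at most $(n-1)|Y|/L$. When it does not vanish, $\Phi$ is a nonzero exponential sum in $a_1$ with at most $|Y|$ terms. By Rolle's theorem, such a sum has fewer than $|Y|$ real zeros. This proves the claim.

Since $|I(\Gamma)|\le2v^2=512q^4$, assertion (i) follows. Taking $L$ large also shows that if $\Gamma$ does not separate $U$ from $W$, then $\Phi_U=\Phi_W$ on the whole of $\mathbb R^{I(\Gamma)}$.

**Step 3: recovering the densities of $M_U$.** Let $F$ be a connected graph with at least one edge and at most $v$ vertices. Take $\Gamma=K_{v,v}$ if $F$ is bipartite, and $\Gamma=K_v$ otherwise.

Embed $F$ in $\Gamma$. Attach each remaining vertex of $\Gamma$ as a leaf to one of its $\Gamma$-neighbours in $F$, and call the resulting spanning subgraph $F^+$.

Any two vertices adjacent in $\Gamma$ are joined by an odd walk in $F^+$. For $K_{v,v}$, this holds because $F^+$ is connected and the two vertices lie on opposite sides. For $K_v$, it holds because $F^+$ is connected and not bipartite. By (3), a map $x$ is therefore admissible if and only if $M_U$ is positive on all edges of $F^+$.

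Now choose the exponents as follows. Let $a_{uw}=1$ on the edges of $F^+$, and $a_{uw}=0$ on the other edges of $\Gamma$. Let $-a_u$ be the number of leaves that we attached at $u$. Summing over the image of a leaf attached at $u$ produces a factor $D_U(x_u)$, and these factors cancel $D_U(x_u)^{a_u}$. Hence
$$\Phi_U(a)=t(F,M_U).$$
The same vector gives $\Phi_W(a)=t(F,M_W)$. Consequently, if $\Gamma$ does not separate $U$ from $W$, then
$$t(F,M_U)=t(F,M_W).\tag{4}$$

**Step 4: taking roots.** We show that, for any two step graphons $U$ and $U'$,
$$M_U\simeq M_{U'}\ \Longrightarrow\ U\simeq U'.\tag{5}$$
Since $\ell$ is odd, there is a polynomial $P$ with $P(0)=0$ and $P(\lambda^\ell)=\lambda$ for every eigenvalue $\lambda$ of $\mathbb T_U$ or $\mathbb T_{U'}$. Writing $P(z)=\sum_{j\ge1}c_jz^j$, we get $U=\sum_jc_jM_U^{\circ j}$, and likewise for $U'$.

Substitute this expression on every edge of a graph $F$. It expresses $t(F,U)$ as a linear combination of the densities in $M_U$ of subdivisions of $F$. The coefficients are the same for $U'$, which proves (5).

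**Step 5: proof of (ii).** Suppose that neither template separates $U$ from $W$. Then (4) holds for all connected graphs with at least one edge and at most $v$ vertices. The graphon $M_W$ has at most $q$ steps, so [F1] gives $M_U\simeq M_W$. By (5), $U\simeq W$.

**Step 6: proof of (iii).** For a graphon $M$, let $\widetilde M$ be its bipartite double cover. This graphon lives on two copies of $[0,1]$, each of mass $1/2$. It equals $M$ between the two copies and vanishes within each. For connected $F$, we have $t(F,\widetilde M)=2^{1-|F|}t(F,M)$ if $F$ is bipartite, and $t(F,\widetilde M)=0$ otherwise.

Suppose that $K_{v,v}$ does not separate $U$ from $W$. By (4), $\widetilde M_U$ and $\widetilde M_W$ agree on all graphs with at most $v=4(2q)^2$ vertices. Since $\widetilde M_W$ has at most $2q$ steps, [F1] gives $\widetilde M_U\simeq\widetilde M_W$.

Each step of $M_U$ with a nonzero row yields two steps of $\widetilde M_U$, each of half its measure. By [F2], the measures of these steps of $M_U$, and the values between them, belong to finite sets determined by $W$. The remaining mass has zero rows. So there are finitely many possibilities for $M_U$, and by (5) finitely many for $U$. ∎

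### 5.2. Proof of Proposition 7

If $r(W)=0$, then $U=0$ and there is nothing to prove. Assume $r(W)\ge1$.

We use the homogeneity of rooted densities: for every rooted graph $H$,
$$U_x=\rho U_{x'}\ \Longrightarrow\ t_x(H,U)=\rho^{\deg H}\,t_{x'}(H,U).\tag{6}$$
Let $\mathcal H$ be the family of connected rooted graphs whose rooted densities are
$$\Lambda(x,x)\qquad\text{and}\qquad\int\Lambda(x,y)^n\Lambda(y,y)^l\,dy\quad(n\ge1,\ l\ge0).$$
They are built from paths of length 4, and their root degrees are $2$ and $n$ respectively. In a step graphon, these densities are positive at every step of positive degree, and zero at a step of degree zero.

**Claim.** Let $b,c$ be steps of $W$ of positive degree, and let $\rho>0$. If $t_b(H,W)=\rho^{\deg H}t_c(H,W)$ for all $H\in\mathcal H$, then $\rho W_c$ is the row of a step of $W$.

To prove the claim, take $y$ uniform in $[0,1]$, with $\Lambda$ computed in $W$. The pairs
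$$\big(\Lambda(b,y),\Lambda(y,y)\big)\qquad\text{and}\qquad\big(\rho\Lambda(c,y),\Lambda(y,y)\big)$$
have finite supports and the same joint moments. Hence they have the same law. The first pair equals $(\Lambda(b,b),\Lambda(b,b))$ with positive probability, so some step $e$ satisfies
$$\rho\Lambda(c,e)=\Lambda(e,e)=\Lambda(b,b)=\rho^2\Lambda(c,c).$$
The last equality is the hypothesis for the rooted 4-cycle. It follows that $\|\kappa_e-\rho\kappa_c\|^2=0$, and (1) gives $W_e=\rho W_c$. This proves the claim.

**Construction of the family.** Let $R$ be the finite set of ratios of two positive degrees of $W$. Consider triples $(b,c,\rho)$, where $b,c$ are steps of positive degree and $\rho\in R$. Call such a triple *defective* if $\rho W_c$ is not the row of a step of $W$.

By the claim, there is a finite nonempty list $H_1,\dots,H_J$ in $\mathcal H$ such that, for each defective triple, the vector
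$$\left(\log\frac{t_b(H_j,W)}{\rho^{\deg H_j}\,t_c(H_j,W)}\right)_{j\in[J]}$$
is nonzero. Choose a vector $(n_j)$ of positive integers that is orthogonal to none of these finitely many vectors. Let $H$ be obtained by gluing at their roots $n_j$ copies of $H_j$, for all $j$. Then
$$t_b(H,W)\ne\rho^{\deg H}t_c(H,W)\quad\text{for every defective triple.}\tag{7}$$
Our family consists of the graphs obtained by gluing $i$ copies of $H$ at the root, for $i\in[2q]$. Their densities are the first $2q$ moments of $x\mapsto t_x(H,\cdot)$.

**Conclusion.** Let $U$ satisfy [Hspec] and agree with $W$ on this family. By Theorem 6, $U$ is a step graphon whose degrees are degrees of $W$. The argument used for stars in that theorem shows that every value of $t_x(H,U)$ on a step is of the form $t_b(H,W)$.

Fix a step $x'$ of $U$ of positive degree. Then $t_{x'}(H,U)=t_c(H,W)$ for a step $c$ of positive degree. Let $x$ be any step with the same direction as $x'$, so that $U_x=\rho U_{x'}$ with $\rho\in R$. By (6),
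$$\rho^{\deg H}t_c(H,W)=t_x(H,U)=t_b(H,W)$$
for some step $b$ of positive degree.

By (7), the triple $(b,c,\rho)$ is not defective. So $\rho W_c$ is the row of a step of $W$ with the same direction as $c$. There are at most $q-r(W)+1$ such values of $\rho$, and distinct steps $x$ give distinct values. ∎

### 5.3. Proof of Theorem 1

We need the following bound on the common zeros of random polynomials.

**Lemma 9.** *Let $\Theta\subset\mathbb R^s$, and let $\tau\ge3$ be an integer. Let $f$ be a random polynomial of degree at most $\Delta$ that takes finitely many values. Assume that $\mathbb P(f(\theta)=0)\le1/\tau$ for each $\theta\in\Theta$. Then the probability $\pi$ that $k$ independent copies of $f$ have a common zero in $\Theta$ satisfies*
$$\pi\le2\,(k\tau\Delta+1)^s\,(3/\tau)^k .$$

*Proof.* Draw $n=k\tau$ independent copies $f_1,\dots,f_n$. Call a $k$-subset $J\subset[n]$ *marked* if it is contained in a zero pattern of size at most $3k$. By [F3], the number of marked sets is always at most $(n\Delta+1)^s\binom{3k}k$.

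Fix $J$. With probability $\pi$, the polynomials $(f_i)_{i\in J}$ have a common zero in $\Theta$. In that case, choose one such zero $\theta$, depending only on these polynomials. Conditionally on them, the expected number of other indices $i$ with $f_i(\theta)=0$ is at most $n/\tau=k$. By Markov's inequality, this number is at most $2k$ with probability at least $1/2$.

So each $J$ is marked with probability at least $\pi/2$. Taking expectations gives
$$\frac\pi2\binom nk\le(n\Delta+1)^s\binom{3k}k .$$
We conclude using $\binom{3k}k/\binom nk\le(3k/n)^k$. ∎

We now parametrize pairs $(U,W)$, where $W$ has at most $q$ steps and $U$ has the form (2).

- For $W$, we use $q$ measures and $\binom{q+1}2$ values.
- For $U$, we use the $q$ numbers $\delta_k$, the $\binom{q+1}2$ numbers $\beta_{ij}$, and the $q^2$ measures of the sets $A_{ik}$.

This makes $s=2q^2+3q$ parameters in total.

For $a\in[L]^{I(\Gamma)}$, the difference $f_a=t(\Gamma_a,U)-t(\Gamma_a,W)$ is a polynomial in these parameters. Each vertex of $\Gamma_a$ contributes one to its degree, and each edge at most three. So its degree is at most $\Delta=6144\,q^6L$.

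Let $\Theta_\Gamma$ be the set of parameters that describe a pair of graphons separated by $\Gamma$. Take $L=2048\,q^8\tau$ and $k=3s=6q^2+9q$. By Lemma 8(i), the hypothesis of Lemma 9 holds on $\Theta_\Gamma$.

We have $k\tau\Delta+1\le c_1q^{16}\tau^2$ for an absolute integer constant $c_1$. With $\tau=100\,c_1q^{16}$, Lemma 9 gives
$$\pi\le2\big(27c_1q^{16}/\tau\big)^s=2\,(0.27)^s<0.005,$$
since $s\ge5$. Thus, with probability at least $0.99$, for both templates the $k$ chosen polynomials have no common zero in $\Theta_\Gamma$. Note that $L=cq^{24}$ for an absolute constant $c$.

Assume that this event occurs. Let $W$ have at most $q$ steps, and let $U$ be any graphon that agrees with $W$ on $\mathcal F_q$. By Theorem 6, $U$ has the form (2). The parameter of the pair $(U,W)$ is a common zero of all the chosen polynomials, so it lies in neither set $\Theta_\Gamma$. By Lemma 8(ii), $U\simeq W$.

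Finally, the family has at most $2k+3q+1=12q^2+21q+1$ members, each with $O(q^6L)=O(q^{30})$ vertices. ∎

### 5.4. Proof of Theorem 3

Let $r=r(W)$. If $r=0$, then $W=0$ is forced by a single edge, so assume $r\ge1$.

Start with $\mathcal S_q$ and the $2q$ graphs of Proposition 7. Call $U$ a *candidate* if it agrees with $W$ on these at most $5q+1$ graphs.

By Theorem 6 and Proposition 7, a candidate has the form (2), with $r$ directions. Each direction contains at most $q-r+1$ steps, whose degrees are among those of $W$. There are finitely many ways of choosing the degrees that occur in each direction.

Once this choice is made, the candidate is described by an $r\times r$ symmetric matrix $\beta$ and by the measures of its steps of positive degree. The density of each test graph is a polynomial in these parameters. Their number is at most
$$\binom{r+1}2+r(q-r+1)\le\binom{q+1}2+q=:s_0 .$$
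Indeed, the left side increases by $q-r+1$ when $r$ increases by one, and it equals $s_0$ at $r=q$. Hence the candidates are parametrized by a subset of a finite disjoint union of affine spaces of dimension at most $s_0$.

Let $X_0$ be the set of parameters of candidates that $K_{v,v}$ separates from $W$. We construct sets $X_0\supset X_1\supset\cdots$ by adding one graph at a time.

Suppose that $X_j$ is nonempty. Its Zariski closure has finitely many irreducible components, and each contains a point of $X_j$. Choose one such point in each component. By Lemma 8(i) with $L$ large and a union bound, a single test graph $F_j$ with template $K_{v,v}$ distinguishes all the chosen points from $W$.

Let $X_{j+1}$ be the subset of $X_j$ on which $t(F_j,U)=t(F_j,W)$. The polynomial $t(F_j,\cdot)-t(F_j,W)$ does not vanish identically on any component of the closure of $X_j$. So the closure of $X_{j+1}$ has strictly smaller dimension. After adding at most $s_0+1$ graphs, the set is empty.

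A candidate that also agrees with $W$ on these graphs is therefore not separated from $W$ by $K_{v,v}$. By Lemma 8(iii), there are finitely many such candidates up to $\simeq$. By Lemma 8(ii), each of them with $U\not\simeq W$ is separated from $W$ by $K_v$. By Lemma 8(i), one test graph with template $K_v$ distinguishes all of these from $W$.

The resulting family consists of connected graphs and forces $W$. Its cardinality is at most
$$(5q+1)+(s_0+1)+1=\binom{q+1}2+6q+3 .\qquad∎$$

### 5.5. Proof of Theorem 4

Let $\Theta\subset\mathbb R^{p_q}$ be the open set of parameters with positive measures, values in $(0,1)$, and pairwise distinct rows. It has full measure in the parameter space. Write $W_\theta$ for the graphon with parameter $\theta$.

There are countably many finite families of graphs. It is therefore enough to fix a family $\mathcal F$ with $|\mathcal F|\le p_q$ and show that it fails to force $W_\theta$ for almost every $\theta$.

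The map $\Psi(\theta)=(t(F,W_\theta))_{F\in\mathcal F}$ is polynomial. Its differential attains its maximal rank $\varrho$ on an open subset of $\Theta$ of full measure. Fix $\theta$ in this subset.

*Case $\varrho<p_q$.* By the constant rank theorem, the fibre of $\Psi$ through $\theta$ is infinite. By [F2], at most $q!$ points $\theta'$ of this fibre satisfy $W_{\theta'}\simeq W_\theta$. So $\mathcal F$ does not force $W_\theta$.

*Case $\varrho=p_q$.* Then $|\mathcal F|=p_q$, and the differential of $\Psi$ at $\theta$ is invertible. For $\theta'$ near $\theta$, split the first step of $W_{\theta'}$ into two halves. Let $\chi$ equal $1$ on one half, $-1$ on the other half, and $0$ elsewhere. Set
$$W_{\theta',\varepsilon}(x,y)=W_{\theta'}(x,y)+\varepsilon\,\chi(x)\chi(y).$$
The densities of $W_{\theta',\varepsilon}$ are polynomials in $(\theta',\varepsilon)$. By the implicit function theorem, for every small $\varepsilon\ne0$ there is $\theta'$ near $\theta$ such that $W_{\theta',\varepsilon}$ agrees with $W_\theta$ on $\mathcal F$. This function is a graphon with $q+1$ distinct rows. By [F2], $W_{\theta',\varepsilon}\not\simeq W_\theta$, so again $\mathcal F$ does not force $W_\theta$.

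Thus almost every $q$-step graphon requires at least $p_q+1=\binom{q+1}2+q$ graphs. ∎
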